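\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\B}{\mathcal B}
\newcommand{\loc}{{\rm loc}}
\newcommand{\cp}{{\rm Cap}_u}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\ds}{\,\mathrm ds}

\begin{document}
\title[The optimal constant in the Maz'ya-type characterization]{Hardy-weights for quasilinear equations: the optimal constant in the Maz'ya-type characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

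\begin{abstract}
Consider a nonnegative functional $Q(\phi)=\int_\Om(|\nabla\phi|_A^p+V|\phi|^p)\dx$ on a domain $\Om\subset\R^N$, where $1<p<\infty$. Das and Pinchover showed that the best constant in the Hardy inequality for $Q$ with a weight $g$ is comparable to a capacitary norm of $g$. We determine the optimal comparison constant for every $p$. It is the maximum of an explicit function of one variable, it is the same for all domains and dimensions, and it exceeds Maz'ya's constant $p^p/(p-1)^{p-1}$ whenever $p\ne2$.

We also find the optimal dimension-free constant for embeddings into $L^q(\mu)$ for all $q>p$. The same inequalities hold on weighted graphs. For Finsler norms we relate the characterization to a doubling condition, and show that it fails in general.

\medskip
\noindent 2020 {\em Mathematics Subject Classification.} Primary 26D10; Secondary 31C45, 35B09, 35J62.
\end{abstract}
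\maketitle

\section{Introduction}
Fix $1<p<\infty$ and a domain $\Om\subset\R^N$, $N\ge1$. Let $A$ be a measurable symmetric matrix function on $\Om$ which is locally bounded and locally uniformly positive definite, and write $|\xi|_A^2=A(x)\xi\cdot\xi$. Given $V\in L^1_\loc(\Om)$, we study the functional
$$Q(\phi):=\int_\Om\big(|\nabla\phi|_A^p+V|\phi|^p\big)\dx,\qquad \phi\in X(\Om):=W^{1,p}(\Om)\cap C_c(\Om),$$
whose Euler--Lagrange equation is
\begin{equation}\label{PDE}
-\operatorname{div}\big(|\nabla u|_A^{p-2}A\nabla u\big)+V|u|^{p-2}u=0\qquad\text{in }\Om.
\end{equation}
{\bf In what follows, $u\in W^{1,p}_\loc(\Om)\cap C(\Om)$ is a positive weak supersolution of \eqref{PDE}.} Its existence implies that $Q\ge0$. Conversely, if $Q\ge 0$ and $V$ lies in the local Morrey space used in \cite{DP}, then there is even a positive solution \cite[Theorem~4.3]{PP}.

For $g\in L^1_\loc(\Om)$, let $\B_g\in[0,\infty]$ be the best constant in the inequality
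$$\int_\Om|g||\phi|^p\dx\le\B_g\,Q(\phi)\qquad\forall\phi\in X(\Om).$$
One calls $g$ a {\em Hardy-weight} if $\B_g<\infty$. Das and Pinchover described these weights through the following quantities.

\begin{definition}[\cite{DP}]
For a compact set $F\subset\Om$ and for $g\in L^1_\loc(\Om)$, put
$$\cp(F):=\inf\{Q(\phi)\mid\phi\in X(\Om),\ \phi\ge u\text{ on }F\},\qquad
\|g\|_u:=\sup_{F}\frac{\int_F|g|u^p\dx}{\cp(F)}.$$
\end{definition}
We read $0/0$ as $0$, and $c/0$ as $\infty$ if $c>0$. In \cite{DP} the sets of zero capacity are omitted, which makes no difference if $Q$ has an a.e.\ positive Hardy-weight.

For $A=I$, $V=0$ and $u=1$, Maz'ya's capacitary inequality \cite[Section~2.3]{Mazya} gives
\begin{equation}\label{classical}
\|g\|_u\le\B_g\le\frac{p^p}{(p-1)^{p-1}}\|g\|_u,
\end{equation}
with a sharp constant. The main theorem of Das and Pinchover \cite[Theorem~1.2]{DP} states that $\|g\|_u\le\B_g\le C_H\|g\|_u$ for Morrey potentials and positive solutions $u$, with an unspecified constant $C_H$. Hou \cite{Hou} extended it to certain Finsler norms built from weighted $\ell^s$-norms. Das, Keller and Pinchover \cite[Theorem~3.1]{DKP} proved it on graphs, where they allow supersolutions. All these works replace $Q$ by a comparable simplified energy, as in \cite{PTT}, and so do not yield the optimal constant.

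Our first goal is to find this constant. Set
\begin{equation}\label{defD}
f(t):=|1+t|^p-1-pt,\qquad D(\tau):=\sup_{t\in\R\setminus\{0\}}\frac{f(\tau t)}{f(t)}\quad(\tau\ge1),\qquad
C_p:=\min_{\tau>1}\frac{D(\tau)}{\tau-1}.
\end{equation}

\begin{theorem}\label{main}
For every $g\in L^1_\loc(\Om)$,
\begin{equation}\label{mainineq}
\|g\|_u\le\B_g\le C_p\|g\|_u .
\end{equation}
The constant $C_p$ is optimal. More precisely, let $A=I$ and $N\ge1$.
\begin{enumerate}
\item[(i)] In the half-space $\{x_N>0\}$ there are $\kappa>0$ and $a\in\R$ such that $u=x_N^a$ solves \eqref{PDE} with $V=\kappa x_N^{-p}$, and the weight $g=x_N^{-p}$ satisfies $0<\B_g=C_p\|g\|_u<\infty$.
\item[(ii)] For every domain $\Om$ and every $C<C_p$ there are a bounded potential $V>0$, a positive solution $u$ and a bounded Hardy-weight $g$ such that $\B_g>C\|g\|_u$.
\end{enumerate}
\end{theorem}

For $p=2$ we have $C_2=4$, as one expects from the ground state transform. For all other $p$, the next proposition shows that \eqref{classical} is false in the presence of a potential, even a positive one. We write $p'=p/(p-1)$.

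\begin{proposition}\label{values}
We have
\begin{equation}\label{formula}
C_p=\max_{s>0}\frac{1+ps^{p-1}+(p-1)s^p}{|c(s)|^p-p\,c(s)+p-1},\qquad\text{where }\ c(s):=\frac{(p-1)(1-s^p)}{p(1+s^{p-1})}.
\end{equation}
If $p\ne2$, then $C_p>\max\{4,\,p^p/(p-1)^{p-1}\}$. Moreover, $2p'\le C_p\le2p(p')^p$, and
$$C_p\sim\frac2{p-1}\quad\text{as }p\to1,\qquad C_p\sim2ep\quad\text{as }p\to\infty.$$
\end{proposition}
For comparison, the constant in \eqref{classical} tends to $1$ as $p\to1$, and is asymptotic to $ep$ as $p\to\infty$.

Our second goal is the corresponding result for all exponents $q\ge p$ and for measures. Put $C_{p,p}:=C_p$, and for $p<q<\infty$ put
\begin{equation}\label{defCpq}
C_{p,q}:=S^{-1/(r+1)},\qquad\text{where }\ r:=\frac p{q-p},\quad S:=r\int_1^\infty\frac{(\tau-1)^{r-1}}{D(\tau)^{r+1}}\dd\tau .
\end{equation}

\begin{theorem}\label{mainq}
Let $p\le q<\infty$. Then
\begin{equation}\label{strong}
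\left(\int_0^\infty\cp(\{|\phi|\ge yu\})^{q/p}\dd(y^q)\right)^{p/q}\le C_{p,q}\,Q(\phi)\qquad\forall\phi\in X(\Om).
\end{equation}
Consequently, for a Radon measure $\mu\ge0$ on $\Om$, the best constant $\B_{\mu,q}$ in the inequality $\|\phi\|_{L^q(\mu)}^p\le\B_{\mu,q}Q(\phi)$ satisfies
\begin{equation}\label{measure}
\|\mu\|_{u,q}\le\B_{\mu,q}\le C_{p,q}\|\mu\|_{u,q},\qquad\text{where }\ \|\mu\|_{u,q}:=\sup_F\frac{(\int_Fu^q\dd\mu)^{p/q}}{\cp(F)}.
\end{equation}
In neither inequality can $C_{p,q}$ be decreased, even if $N=1$, $A=1$, $V$ is locally bounded and $u$ is a solution.
\end{theorem}

If $D(\tau)$ is replaced by $\tau^p$, then \eqref{defD} gives the constant in \eqref{classical}, and \eqref{defCpq} gives the Bliss-type constant \cite{Bliss} of the sharp capacitary inequality without potential; see \cite{Mazya,MS}.

The obstacle to a sharp bound is that for $p\neq2$ the Picone Lagrangian of $Q(u\psi)$ is not homogeneous in $\nabla\psi$. It is, however, homogeneous in the pair $(\psi,\nabla\psi)$. We therefore test the capacity of $\{\psi\ge y\}$ with $u\min\{1,(\psi/y)^\tau\}$, at the cost of the factor $D(\tau)$. For $q>p$ the exponent $\tau$ varies with the level. It is chosen by a one-dimensional transport argument, in the spirit of the proof of the Sobolev inequality in \cite{CNV}.

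The inequalities are proved in Section~\ref{sec-char}, and their optimality in Sections~\ref{sec-opt1} and~\ref{sec-opt2}. Section~\ref{sec-ext} treats Finsler norms and graphs. The one-variable calculus, including the proof of Proposition~\ref{values}, is in the appendix.

\section{Preliminaries}
\subsection{Notation}
We use the following notation.
\begin{itemize}
\item $J(t):=|t|^{p-2}t$, and $\chi_E$ is the indicator function of a set $E$.
\item $R(\xi,\eta):=|\xi+\eta|_A^p-|\xi|_A^p-p|\xi|_A^{p-2}A\xi\cdot\eta$ is the Bregman distance of $|\cdot|_A^p$. It is nonnegative, $R(\xi,0)=0$, and $R(t\xi,t\eta)=|t|^pR(\xi,\eta)$ for $t\in\R$.
\item $R_1$ stands for $R$ when $N=1$ and $A=1$. Thus $R_1(a,b)=|a|^pf(b/a)$ for $a\ne0$, and $R_1(0,b)=|b|^p$.
\end{itemize}

\subsection{Picone identity and capacity}
For $0\le\psi\in W^{1,p}_\loc(\Om)\cap C(\Om)$, the product rule gives Picone's identity (cf.\ \cite{AH,PTT})
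\begin{equation}\label{picone}
L_u(\psi):=R(\psi\nabla u,u\nabla\psi)=|\nabla(u\psi)|_A^p-|\nabla u|_A^{p-2}A\nabla u\cdot\nabla(u\psi^p).
\end{equation}
Since $u$ is a supersolution, the left-hand side of \eqref{PDE} is a Radon measure $\sigma_0\ge0$. By mollification, this identity of distributions may be tested with any function in $X(\Om)$. Testing with $u\psi^p$ and putting $\sigma=u\sigma_0$, we obtain
\begin{equation}\label{rep}
Q(u\psi)=\int_\Om L_u(\psi)\dx+\int_\Om\psi^p\dd\sigma\qquad\text{for }0\le\psi\in X(\Om).
\end{equation}
Note that $u\psi\in X(\Om)$ if and only if $\psi\in X(\Om)$, and that $Q(|\phi|)=Q(\phi)$.

A second supersolution bounds the capacity of every compact set from below.

\begin{lemma}\label{two}
If $v\in W^{1,p}_\loc(\Om)\cap C(\Om)$ is also a positive supersolution of \eqref{PDE}, then
$$\cp(F)\ge\int_F R(\nabla\log v,\nabla\log u-\nabla\log v)\,u^p\dx .$$
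\end{lemma}
\begin{proof}
Let $\phi\in X(\Om)$ satisfy $\phi\ge u$ on $F$. Since $L_u(\min\{\psi,1\})=\chi_{\{\psi<1\}}L_u(\psi)$ a.e., \eqref{rep} shows that replacing $\phi$ by $\min\{|\phi|,u\}$ does not increase $Q$ (as observed in \cite{DP}). So we may assume that $\phi\ge0$ and $\phi=u$ on $F$. Then $\nabla\phi=\nabla u$ a.e.\ on $F$, and \eqref{rep} for $v$ gives $Q(\phi)\ge\int_FL_v(\phi/v)\dx=\int_FL_v(u/v)\dx$. This is the stated integral.
\end{proof}

\subsection{The dilation function}
\begin{lemma}\label{dil}
The function $D$ is a convex increasing homeomorphism of $[1,\infty)$, and $D(\tau)\ge\max\{\tau^2,\tau^p\}$. Moreover,
\begin{equation}\label{dilineq}
R(\xi,\tau\eta)\le D(\tau)R(\xi,\eta)\qquad\forall\,\xi,\eta\in\R^N,\ \tau\ge1.
\end{equation}
\end{lemma}
\begin{proof}
The function $f$ is strictly convex and $f(0)=f'(0)=0$. The quotient $f(\tau t)/f(t)$ is continuous for $t\ne0$, and tends to $\tau^2$ as $t\to0$ and to $\tau^p$ as $|t|\to\infty$. Hence $\max\{\tau^2,\tau^p\}\le D(\tau)<\infty$. As a supremum of continuous convex functions, $D$ is convex and lower semicontinuous, and therefore continuous on $[1,\infty)$. Since $D(1)=1$, the first assertion follows.

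For $R_1$, inequality \eqref{dilineq} follows from the definition of $D$ and from $D(\tau)\ge\tau^p$. In general, $|\xi|_A^p=\int|\theta\cdot A^{1/2}\xi|^p\dd\nu(\theta)$, where $\nu$ is a suitable multiple of the uniform measure on the unit sphere. Thus $R(\xi,\eta)=\int R_1(\theta\cdot A^{1/2}\xi,\theta\cdot A^{1/2}\eta)\dd\nu(\theta)$, and \eqref{dilineq} follows by integration.
\end{proof}

In particular, the minimum in \eqref{defD} is attained, and $0<S<\infty$. The next lemma is proved in the appendix.

\begin{lemma}\label{maximizer}
We have $D\in C^1(1,\infty)$, and there is a locally Lipschitz function $t=t(\tau)$ on $(1,\infty)$ such that
\begin{equation}\label{envelope}
\tau t<-1,\qquad D(\tau)=\frac{f(\tau t)}{f(t)},\qquad D'(\tau)=\frac{tf'(\tau t)}{f(t)}.
\end{equation}
For $p=2$ we take $t\equiv-2$. If $p\ne2$, then $D(\tau)>\max\{\tau^2,\tau^p\}$ for all $\tau>1$.
\end{lemma}

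\section{Characterization of Hardy-weights}\label{sec-char}
In this section we prove \eqref{strong} and \eqref{measure}, and hence also \eqref{mainineq}. We start with the test functions.

Let $s_1\in\R$, and let $\lambda:(-\infty,s_1)\to(0,1)$ be locally Lipschitz and nonincreasing. Put
$$\tau(s):=D^{-1}(1/\lambda(s)),\qquad\rho:=-\lambda'+p(\tau-1)\lambda\ge0.$$
For $s<s_1$ define $h_s:[0,\infty)\to[0,1]$ by $h_s(0)=0$ and
$$h_s(y):=\exp\Big(-\int_{\log y}^s\tau(z)\dd z\Big)\quad\text{if }0<y<e^s,\qquad h_s(y):=1\quad\text{if }y\ge e^s.$$
For $0<y<e^s$ we have $h_s(y)\le ye^{-s}$ and $yh_s'(y)=\tau(\log y)h_s(y)$. As $\tau$ is nondecreasing, $h_s$ is Lipschitz.

\begin{lemma}\label{key}
For $y\ge0$ and $0\le\psi\in W^{1,p}_\loc(\Om)\cap C(\Om)$,
\begin{gather}
\int_{-\infty}^{s_1}\rho(s)e^{ps}h_s(y)^p\ds\le y^p,\label{keya}\\
\int_{-\infty}^{s_1}\rho(s)e^{ps}\int_\Om L_u(h_s(\psi))\dx\ds\le\int_\Om L_u(\psi)\dx.\label{keyb}
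\end{gather}
\end{lemma}
\begin{proof}
For $w<s<s_1$ put $E(w,s):=\exp(-p\int_w^s(\tau(z)-1)\dd z)$, so that $e^{ps}h_s(e^w)^p=e^{pw}E(w,s)$. We have
$$\rho E=-\partial_s(\lambda E),\qquad\rho e^{ps}=-(\lambda e^{ps})'+p\tau\lambda e^{ps},\qquad\tau\lambda=\tau/D(\tau)\le1.$$
Therefore
\begin{equation}\label{twoint}
\int_w^{s_1}\rho(s)E(w,s)\ds\le\lambda(w),\qquad\int_{-\infty}^w\rho(s)e^{ps}\ds\le(1-\lambda(w))e^{pw}.
\end{equation}
Multiplying the first inequality by $e^{pw}$ and adding the second gives \eqref{keya} for $y=e^w<e^{s_1}$. For $y\ge e^{s_1}$, let $w\uparrow s_1$ in the second inequality. The case $y=0$ is trivial.

Now let $w=\log\psi(x)$. Outside the set $\{0<\psi<e^s\}$ we have $L_u(h_s(\psi))=0$ a.e. On this set, the chain rule, the homogeneity of $R$ and \eqref{dilineq} give
$$e^{ps}L_u(h_s(\psi))=E(w,s)\,R(\psi\nabla u,\tau(w)u\nabla\psi)\le\frac{E(w,s)}{\lambda(w)}L_u(\psi).$$
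Tonelli's theorem and the first inequality in \eqref{twoint} yield \eqref{keyb}.
\end{proof}

\begin{proof}[Proof of \eqref{strong} and \eqref{measure}]
Let $\phi\in X(\Om)$, $\psi:=|\phi|/u$, and $k(s):=e^{ps}\cp(\{\psi\ge e^s\})$. The integral in \eqref{strong} equals
$$Z:=q\int_\R k(s)^{q/p}\ds .$$
The function $uh_s(\psi)$ is admissible for the capacity of $\{\psi\ge e^s\}$. Hence \eqref{rep} and Lemma~\ref{key} give, for all $s_1$ and $\lambda$ as above,
\begin{equation}\label{master}
\int_{-\infty}^{s_1}\rho(s)k(s)\ds\le Q(\phi).
\end{equation}

\noindent{\bf Case 1:} $q=p$. Choose $e^{s_1}>\max\psi$ and $\lambda\equiv1/D(\tau)$, where $\tau$ is a minimizer in \eqref{defD}. Then $\rho\equiv p/C_p$, and \eqref{master} reads $Z\le C_pQ(\phi)$.

\smallskip
\noindent{\bf Case 2:} $q>p$. Testing with $e^{-s}|\phi|$ shows that $k\le Q(\phi)$. By Case~1, $k$ is integrable, so $Z<\infty$. We may assume that $Z>0$. Let $s_1:=\sup\{s\mid k(s)>0\}<\infty$. Since the capacity is monotone, $k>0$ on $(-\infty,s_1)$.

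The function $\gamma(z):=z(D^{-1}(1/z)-1)$ is positive and continuous on $(0,1)$. The substitution $z=1/D(\tau)$ and an integration by parts give
\begin{equation}\label{Sid}
(r+1)\int_0^1\gamma^r\dd z=(r+1)\int_1^\infty\frac{(\tau-1)^rD'(\tau)}{D(\tau)^{r+2}}\dd\tau=S.
\end{equation}
Since $q=(r+1)(q-p)$, we can define $\lambda(s)\in(0,1)$ for $s<s_1$ by
$$\int_0^{\lambda(s)}\gamma^r\dd z=\frac{(q-p)S}{Z}\int_s^{s_1}k^{q/p}\dd z .$$
This function is decreasing and locally Lipschitz, and $-\lambda'\gamma(\lambda)^r=(q-p)(S/Z)k^{q/p}$ a.e. Recall that $p=r(q-p)$ and $q/p=1+1/r$. By the weighted arithmetic-geometric mean inequality,
$$\rho=-\lambda'+r(q-p)\gamma(\lambda)\ge(r+1)\big[-\lambda'(q-p)^r\gamma(\lambda)^r\big]^{\frac1{r+1}}=q\,(S/Z)^{\frac1{r+1}}k^{1/r}.$$
Now \eqref{master} gives $Q(\phi)\ge(S/Z)^{1/(r+1)}Z=Z^{p/q}/C_{p,q}$, which is \eqref{strong}.

\smallskip
If $\|\mu\|_{u,q}<\infty$, then in both cases
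$$\int_\Om|\phi|^q\dd\mu=\int_0^\infty\int_{\{\psi\ge y\}}u^q\dd\mu\dd(y^q)\le\|\mu\|_{u,q}^{q/p}\,Z .$$
This proves the upper bound in \eqref{measure}. The lower bound holds because $\int_Fu^q\dd\mu\le\int_\Om|\phi|^q\dd\mu$ whenever $\phi\ge u$ on $F$.
\end{proof}

\section{Optimality of the constant I}\label{sec-opt1}
Here we treat the case $q=p$. The minimizer in \eqref{defD} determines two power solutions of a single equation, and we apply Lemma~\ref{two} to them.

\begin{proof}[Proof of Theorem~\ref{main}, {\rm(i)} and {\rm(ii)}]
{\bf Step 1: the exponents.} Let $\tau$ be a minimizer in \eqref{defD}, and let $t=t(\tau)$. Then $D'(\tau)=D(\tau)/(\tau-1)=C_p$, so by \eqref{envelope}
\begin{equation}\label{saddle}
f(\tau t)=(\tau-1)\,tf'(\tau t),\qquad tf'(\tau t)=C_pf(t).
\end{equation}
We claim that $t\ne-1$. Otherwise the first equation reduces to $(\tau-1)^p=1$, so $\tau=2$. Since $t$ maximizes $f(\tau\,\cdot)/f$, we then have $2f'(-2)f(-1)=f(-2)f'(-1)$, that is, $4p(p-1)=2p^2$. Hence $p=2$, but in that case $t=-2$. This proves the claim.

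We may thus define
$$c:=\frac{p-1}p,\qquad a:=\frac c{1+t},\qquad d:=a(1+\tau t),\qquad m:=|a|^pf(t)>0.$$
Since $\tau t<-1$, we have $ad<0$. The identity
$$R_1\big(a(1+y),a(z-y)\big)=|a|^p\big[f(z)-f(y)-f'(y)(z-y)\big]$$
and \eqref{saddle} give
\begin{equation}\label{three}
R_1(a,c-a)=R_1(d,c-d)=m,\qquad R_1(d,a-d)=C_pm .
\end{equation}

\noindent{\bf Step 2: the half-space.} The function $x_N^\alpha$ solves \eqref{PDE} with $V=P(\alpha)x_N^{-p}$, where
$$P(\alpha):=(p-1)(\alpha-1)J(\alpha)=R_1(\alpha,c-\alpha)-c^p .$$
By \eqref{three}, $P(a)=P(d)=m-c^p=:\kappa$. One of $a,d$ is negative, so $\kappa>0$. Thus $u=x_N^a$ and $v=x_N^d$ both solve \eqref{PDE} with $V=\kappa x_N^{-p}$. For $g=x_N^{-p}$, Lemma~\ref{two} and \eqref{three} give
\begin{equation}\label{lowcap}
\cp(F)\ge C_pm\int_Fgu^p\dx\qquad\text{for all compact }F.
\end{equation}
On the other hand, the classical Hardy inequality $\int|\nabla\phi|^p\dx\ge c^p\int x_N^{-p}|\phi|^p\dx$ in the half-space has the best constant $c^p$ (see, e.g., \cite{MMP}). Hence $\B_g=1/(c^p+\kappa)=1/m\ge C_p\|g\|_u$. Together with \eqref{mainineq}, this proves (i).

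\smallskip
\noindent{\bf Step 3: an arbitrary domain.} We may assume that $0\in\Om$. Let $b:=\max\{a,d\}>0$. For $\delta>0$ put
$$V:=\kappa x_N^{-p}\chi_{\{x_N>\delta\}}+(p-1)(b/\delta)^p\chi_{\{x_N\le\delta\}},\qquad g:=x_N^{-p}\chi_{\{x_N>\delta\}}.$$
Both $x_N^a$ and $x_N^d$ extend from $\{x_N>\delta\}$ to positive $C^1$ solutions $u,v$ of \eqref{PDE} in $\R^N$. Indeed, the increasing power is continued by $\delta^be^{b(x_N-\delta)/\delta}$. The decreasing power $z(x_N)$ is continued by solving
$$z'=-\big[|z'(\delta)|^p+(b/\delta)^p(z^p-z(\delta)^p)\big]^{1/p}$$
to the left of $\delta$. This solution stays above $z(\delta)$, and it exists on $(-\infty,\delta]$ because the right-hand side has linear growth. It satisfies $(J(z'))'=(p-1)(b/\delta)^pz^{p-1}$, as required. By Lemma~\ref{two}, \eqref{lowcap} holds in $\Om$ for the new $u$ and $g$, so $\|g\|_u\le1/(C_pm)$.

Given $\varepsilon>0$, choose $\phi\in C_c^\infty(\{x_N>0\})$ such that
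$$\int\big(|\nabla\phi|^p+\kappa x_N^{-p}|\phi|^p\big)\dx<(m+\varepsilon)\int x_N^{-p}|\phi|^p\dx .$$
This inequality is invariant under dilations, so we may assume that $\operatorname{supp}\phi\subset\Om$. Take $\delta$ so small that $x_N>\delta$ on $\operatorname{supp}\phi$. Then $\B_g>1/(m+\varepsilon)$, and (ii) follows.
\end{proof}

\section{Optimality of the constant II}\label{sec-opt2}
We now construct equations for which Case~2 of Section~\ref{sec-char} is almost an equality.

\begin{proof}[End of the proof of Theorem~\ref{mainq}]
By Theorem~\ref{main} we may assume that $q>p$. Any constant that is valid in \eqref{strong} is valid in \eqref{measure}, so it suffices to consider \eqref{measure}.

\smallskip
\noindent{\bf Step 1: the equation.} Put $\beta(\tau):=D(\tau)/D'(\tau)-\tau+1$. Since $f(z)<zf'(z)$ for $z\ne0$, \eqref{envelope} gives $D<\tau D'$. Thus $\beta<1$ and $D'>1$. By convexity, $D'\le D'(2)$ on $(1,2]$, so $\liminf_{\tau\to1}\beta(\tau)>0$.

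Fix $1<\tau_0<\tau_1$ with $\beta(\tau_0)>0$. The relations
\begin{equation}\label{param}
\frac{\mathrm dx}{\mathrm d\tau}=\frac{D'(\tau)}{(q-p)(\tau-1)D(\tau)},\qquad x(\tau_0)=0,
\end{equation}
define an increasing $C^1$ bijection $\tau:[0,\ell]\to[\tau_0,\tau_1]$ for some $\ell>0$. Extend $\tau(x)$ continuously to $\R$ by constants. From now on $t$, $\beta$, $D$ and $D'$ are evaluated at $\tau(x)$. Define
$$k(x):=\Big(\frac{\tau-1}{D}\Big)^r\quad\text{on }[0,\ell],\qquad k(x):=k(0)e^{p\beta(\tau_0)x}\quad\text{for }x<0.$$
By \eqref{param}, $k'=p\beta k$ on $(-\infty,\ell]$. On this half-line put
$$K:=e^{-px}k,\qquad W:=\frac{pK}{tf'(\tau t)}>0 .$$
Then \eqref{envelope} gives
\begin{equation}\label{ricc}
K'=p(\beta-1)K=Wf(\tau t)-p\tau K<0,\qquad Wf(t)=pK/D' .
\end{equation}
For $x>\ell$ put $W(x):=W(\ell)e^{\ell-x}$. Finally, on $\Om=\R$ define
$$u(x):=\exp\int_0^x\frac{\mathrm dz}{t(\tau(z))},\qquad\omega:=W|t|^pu^{-p},\qquad A:=\omega^{2/p},\qquad V:=\frac{(\omega J(u'))'}{u^{p-1}}.$$
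The function $\omega J(u')=Wt/u$ is locally Lipschitz, by Lemma~\ref{maximizer} and because $f'$ is smooth and nonzero on $(-\infty,-1)$. Hence $V\in L^\infty_\loc(\R)$, $u$ solves \eqref{PDE}, and \eqref{rep} becomes
$$Q(u\psi)=\int_\R W R_1(\psi,t\psi')\dx\qquad\text{for }0\le\psi\in X(\R).$$

\noindent{\bf Step 2: the measure.} By the convexity of $f$ and \eqref{ricc}, on $(-\infty,\ell]$ we have
$$Wf(tz)\ge Wf(t\tau)+pK(z-\tau)=K'+pKz\qquad\forall z\in\R.$$
Taking $z=\psi'/\psi$, we get $WR_1(\psi,t\psi')\ge(K\psi^p)'$; this also holds where $\psi=0$. Integration gives $Q(u\psi)\ge K(x)\psi(x)^p$, and so
\begin{equation}\label{point}
\cp(\{x\})\ge K(x)\qquad\text{for }x\le\ell.
\end{equation}
Let $\mathrm d\mu:=-u^{-q}(K^{q/p})'\chi_{(0,\ell)}\dx$. If a compact set $F$ meets $[0,\ell]$ and $x_F:=\min(F\cap[0,\ell])$, then $\int_Fu^q\dd\mu\le K(x_F)^{q/p}\le\cp(F)^{q/p}$. Hence $\|\mu\|_{u,q}\le1$.

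\smallskip
\noindent{\bf Step 3: the test functions.} Let $0\le\zeta\in C_c^\infty(\R)$ equal $1$ on $[-1,1]$, and put $\psi_n(x):=e^{\min\{x,\ell\}}\zeta(x/n)$. The function $t$ is bounded and $We^{p\min\{x,\ell\}}$ is integrable. By dominated convergence, \eqref{ricc} and \eqref{param},
$$\lim_{n\to\infty}Q(u\psi_n)=\int_{-\infty}^\ell\frac{pk}{D'}\dx\le\frac{k(0)}{\beta(\tau_0)}+r\int_{\tau_0}^{\tau_1}\frac{(\tau-1)^{r-1}}{D^{r+1}}\dd\tau .$$
For $n\ge\ell$, an integration by parts gives
$$\int_\R(u\psi_n)^q\dd\mu=k(0)^{q/p}-k(\ell)^{q/p}+q\int_0^\ell k^{q/p}\dx,$$
and by \eqref{param}
$$q\int_0^\ell k^{q/p}\dx=(r+1)\int_{\tau_0}^{\tau_1}\frac{(\tau-1)^rD'}{D^{r+2}}\dd\tau .$$
Now let $\tau_0\to1$ and $\tau_1\to\infty$. Then $k(0)\to0$ and $k(\ell)\to0$, and both integrals in $\tau$ tend to $S$, by \eqref{defCpq} and \eqref{Sid}. Thus $\liminf\B_{\mu,q}\ge S^{p/q-1}=C_{p,q}$, while $\|\mu\|_{u,q}\le1$.

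Finally, the change of variable $y=\int_0^x\omega^{-1/(p-1)}\dd z$ turns each of these examples into one on an interval with $A=1$.
\end{proof}

\begin{remark}
Inequality \eqref{strong} is optimal in every fixed dimension. Write $x=(x_1,x')$, let $\vartheta(x')$ be the standard Gaussian density, and take the matrix $(\omega(x_1)\vartheta(x'))^{2/p}I$, the potential $V(x_1)\vartheta(x')$ and the solution $u(x_1)$. The energies of $u(x_1)\psi_n(x_1)\zeta(|x'|/n)$ have the same limit as above. Applying \eqref{point} on lines parallel to the $x_1$-axis gives $\cp(\{s\}\times\{|x'|\le n\})\ge K(s)\int_{|x'|\le n}\vartheta\dd x'$ for $0\le s\le\ell$, and Step~3 applies. For $q>p$ we make no claim about the optimal constant in \eqref{measure} in a fixed dimension $N\ge2$.
\end{remark}

\section{Finsler norms and graphs}\label{sec-ext}
\subsection{Finsler norms}
As in \cite{Hou}, replace $|\xi|_A$ by a family of norms $H(x,\xi)$ which is measurable in $x$ and locally uniformly equivalent to $|\xi|$, with $H(x,\cdot)^p$ strictly convex and $C^1$. The vector field in \eqref{PDE} becomes $p^{-1}\nabla_\xi H^p(x,\nabla u)$, and $R$ becomes
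$$R_H(\xi,\eta):=H(x,\xi+\eta)^p-H(x,\xi)^p-\nabla_\xi H^p(x,\xi)\cdot\eta .$$
By Euler's identity, \eqref{rep} and Lemma~\ref{two} remain valid. Consider the doubling condition
\begin{equation}\label{doubling}
R_H(\xi,2\eta)\le M R_H(\xi,\eta)\qquad\text{for a.e. }x\text{ and all }\xi,\eta .
\end{equation}

\begin{theorem}
{\rm(i)} If \eqref{doubling} holds, then $\|g\|_u\le\B_g\le M\|g\|_u$.

{\rm(ii)} If $H(x,\xi)^p=\int|\theta\cdot\xi|^p\dd\nu_x(\theta)$ with finite measures $\nu_x\ge0$ on the unit sphere, as for the pseudo $p$-Laplacian, then \eqref{mainineq}, \eqref{strong} and \eqref{measure} hold.

{\rm(iii)} Let $H_0$ be a fixed norm as above. Suppose that $\B_g\le C\|g\|_u$ holds on $\R^N$, with a single constant $C$, for all the families $H(x,\xi)=e^{-c\cdot x}H_0(\xi)$, $c\in\R^N$, all smooth $V,g$ and all positive solutions $u$. Then $H_0$ satisfies \eqref{doubling} for some $M$.
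\end{theorem}
\begin{proof}
(i) By convexity, $M\ge2$. The proof of Lemma~\ref{key} applies with $\tau\equiv2$ and $\lambda\equiv1/M$, since it uses only that $\tau\lambda\le1$ and $\lambda R_H(\xi,\tau\eta)\le R_H(\xi,\eta)$. So \eqref{master} holds with $\rho\equiv p/M$, and we conclude as in Case~1.

(ii) The proof of Lemma~\ref{dil} gives \eqref{dilineq} for $R_H$, so Section~\ref{sec-char} applies.

(iii) Fix $a,b\in\R^N$ with $b\ne0$, and let $\varphi(\tau):=R_{H_0}(a,\tau b)$. This function is strictly convex and superlinear, and $\varphi(0)=\varphi'(0)=0$. Let $\tau>1$ minimize $\varphi(\tau)/(\tau-1)$, so that $\varphi(\tau)=(\tau-1)\varphi'(\tau)$. With $c:=a+b$ and $d:=a+\tau b$ we obtain, as in \eqref{three},
$$R_{H_0}(a,c-a)=R_{H_0}(d,c-d)=\varphi(1),\qquad R_{H_0}(d,a-d)=\varphi'(\tau).$$
Let $g:=e^{-pc\cdot x}$. The function $e^{\alpha\cdot x}$ is a solution for $V=[R_{H_0}(\alpha,c-\alpha)-H_0(c)^p]g$. Thus $u=e^{a\cdot x}$ and $v=e^{d\cdot x}$ solve the same equation, and Lemma~\ref{two} gives $\|g\|_u\le1/\varphi'(\tau)$. Testing \eqref{rep} with $\psi=e^{b\cdot x}\zeta(|x|/n)$ and letting $n\to\infty$ gives $\B_g\ge1/\varphi(1)$. Hence $\varphi'(\tau)\le C\varphi(1)$.

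It follows that $\varphi(1)\le\varphi(\tau)\le C(\tau-1)\varphi(1)$, so $\tau\ge1+1/C$. By convexity,
$$\varphi(1+1/C)\le\varphi(1)+\varphi'(\tau)/C\le2\varphi(1).$$
Since $a$ and $b$ are arbitrary, iteration gives \eqref{doubling}.
\end{proof}

Without \eqref{doubling}, even the qualitative characterization can fail.

\begin{example}
On $\R^2$ let
$$H(x,\xi):=e^{-x_1-x_2}\|\xi\|_{\ell^{2+|x|}},\qquad g:=e^{-p(x_1+x_2)},\qquad V:=-g .$$
For the coordinate vectors $e_i$ we have $H(x,e_i)^p=g$ and $\nabla_\xi H^p(x,e_i)=pg\,e_i$. Hence $u=e^{x_2}$ and $v=e^{x_1}$ are solutions, and $R_H(e_1,e_2-e_1)=pg$. By Lemma~\ref{two}, $\|g\|_u\le1/p$.

Now let $\phi_n:=e^{x_1+x_2}\eta(x/n)$, where $0\ne\eta\in C_c^\infty(\R^2)$. Then $n^{-2}\int g|\phi_n|^p\dx=\int|\eta|^p\dd y$, whereas by dominated convergence
$$n^{-2}Q(\phi_n)=\int_{\R^2}\Big(\big\|(\eta,\eta)+n^{-1}\nabla\eta\big\|_{\ell^{2+n|y|}}^p-|\eta|^p\Big)\dd y\longrightarrow0 .$$
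Thus $\|g\|_u<\infty$, but $g$ is not a Hardy-weight.
\end{example}

\subsection{Graphs}
We use the setting of \cite{DKP}. Let $Y$ be a countable set, let $V:Y\to\R$, and let $b:Y\times Y\to[0,\infty)$ be symmetric with $\sum_yb(x,y)<\infty$ for each $x$. For finitely supported $\phi$ put
$$Q(\phi):=\frac12\sum_{x,y}b(x,y)|\phi(x)-\phi(y)|^p+\sum_xV(x)|\phi(x)|^p .$$
Let $u>0$ be a supersolution. This means that for each $x$ the following sum converges absolutely and
$$\sigma(x):=u(x)\sum_yb(x,y)J(u(x)-u(y))+V(x)u(x)^p\ge0 .$$
The capacity of a finite set is defined as before, using finitely supported functions.

\begin{theorem}
Inequalities \eqref{strong} and \eqref{measure} hold on $Y$ with the same constants $C_{p,q}$.
\end{theorem}
\begin{proof}
For finitely supported $\psi\ge0$, summation by parts gives
$$Q(u\psi)=\frac12\sum_{x,y}b(x,y)L_{xy}(\psi)+\sum_x\sigma(x)\psi(x)^p,$$
where
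$$L_{xy}(\psi):=|(u\psi)(x)-(u\psi)(y)|^p-J(u(x)-u(y))\big[(u\psi^p)(x)-(u\psi^p)(y)\big].$$
Fix $x,y$. Define $\tilde u,\tilde\psi$ on $[0,1]$ so that $\tilde u$ and $\tilde u\tilde\psi$ are the affine interpolations of the values of $u$ and $u\psi$ at $x$ and $y$. By \eqref{picone} and Jensen's inequality,
$$L_{xy}(\psi)=\int_0^1L_{\tilde u}(\tilde\psi)\dd z,\qquad 0\le L_{xy}(h_s(\psi))\le\int_0^1L_{\tilde u}(h_s(\tilde\psi))\dd z .$$
So \eqref{keyb} on $(0,1)$ gives $\int_{-\infty}^{s_1}\rho e^{ps}L_{xy}(h_s(\psi))\ds\le L_{xy}(\psi)$. Summing over $x,y$, and using \eqref{keya} and $Q(|\phi|)\le Q(\phi)$, we obtain \eqref{master}. The rest of the proof in Section~\ref{sec-char} is unchanged.
\end{proof}

\appendix
\section{Auxiliary results}
\begin{proof}[Proof of Lemma~\ref{maximizer}]
For $p=2$ we have $f(t)=t^2$, and the assertions are immediate. Let $p\ne2$ and $\tau>1$, and put $\Theta(\tau,t):=f(\tau t)/f(t)$. Taylor expansion gives
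\begin{align*}
\Theta(\tau,t)&=\tau^p\Big(1+\frac{p(1-1/\tau)+o(1)}{|t|}\Big)&&\text{as }t\to-\infty,\text{ if }p>2,\\
\Theta(\tau,t)&=\tau^2\Big(1+\frac{(p-2)(\tau-1)}3\,t+O(t^2)\Big)&&\text{as }t\to0^-,\text{ if }p<2.
\end{align*}
Hence $D(\tau)>\max\{\tau^2,\tau^p\}$, and the supremum defining $D(\tau)$ is attained.

The maximizers are the nonzero zeros of the nonnegative function $G(z):=D(\tau)f(z)-f(\tau z)$. Its derivative is locally absolutely continuous, and
$$G''(z)=p(p-1)\big[D(\tau)|1+z|^{p-2}-\tau^2|1+\tau z|^{p-2}\big],$$
where infinite values are allowed if $p<2$. Let $\theta:=(D(\tau)/\tau^2)^{1/(p-2)}$.
\begin{itemize}
\item If $p>2$, then $\theta>\tau$, and $G''<0$ exactly where $|1+\tau z|>\theta|1+z|$. This is a bounded interval containing $-1$.
\item If $p<2$, then $\theta<1$, and $G''<0$ exactly where $|1+\tau z|<\theta|1+z|$. This is a bounded interval containing $-1/\tau$.
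\end{itemize}
Denote this interval by $(z_1,z_2)$. Outside its closure, $G''>0$. In both cases $z_1<-1/\tau$, and $z_2<0$ because $G''(0)>0$.

Every zero of $G$ is a global minimum and a critical point. By strict concavity there is none in $[z_1,z_2]$. By strict convexity, each of the two remaining half-lines contains at most one, and the right one contains $0$. So the maximizer $t(\tau)$ is unique, and $t(\tau)<z_1<-1/\tau$.

The limits of $\Theta$ as $t\to0$ and $|t|\to\infty$ are locally uniform in $\tau$. Hence $t(\tau)$ stays locally in a compact subset of $\R\setminus\{0\}$, and by uniqueness it is continuous. The inequalities
$$\Theta(\tilde\tau,t(\tau))-\Theta(\tau,t(\tau))\le D(\tilde\tau)-D(\tau)\le\Theta(\tilde\tau,t(\tilde\tau))-\Theta(\tau,t(\tilde\tau))$$
now show that $D'(\tau)=\partial_\tau\Theta(\tau,t(\tau))$. This proves \eqref{envelope} and $D\in C^1$.

Finally, $\Gamma(\tau,z):=D(\tau)f'(z)-\tau f'(\tau z)$ vanishes at $z=t(\tau)$. Consider a small rectangle around a point $(\bar\tau,t(\bar\tau))$. There $\tau z<-1$, so $\Gamma$ is Lipschitz in $\tau$, uniformly in $z$. Also $\partial_z\Gamma=G''\ge\varepsilon>0$ there, because $t(\bar\tau)<z_1$. Hence, for $\tau,\tilde\tau$ near $\bar\tau$,
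$$\varepsilon|t(\tau)-t(\tilde\tau)|\le|\Gamma(\tau,t(\tilde\tau))|=|\Gamma(\tau,t(\tilde\tau))-\Gamma(\tilde\tau,t(\tilde\tau))|\le C|\tau-\tilde\tau|.$$
Thus $t$ is locally Lipschitz.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{values}]
Write $t=c-1$ and $\tau t=-1-s$ with $s>0$. Then the first equation in \eqref{saddle} becomes
$$s^p+ps+p-1=p(1+s^{p-1})(s+c),$$
that is, $c=c(s)$. Since $-s<c(s)<1$, each $s>0$ gives a solution of that equation with $t<0$ and $\tau>1$. The quotient in \eqref{formula} equals $tf'(\tau t)/f(t)$. By convexity, for all $\tilde\tau>1$,
$$D(\tilde\tau)f(t)\ge f(\tilde\tau t)\ge f(\tau t)+(\tilde\tau-\tau)tf'(\tau t)=(\tilde\tau-1)tf'(\tau t).$$
So the quotient is at most $C_p$. By \eqref{saddle}, equality holds for the pair $(\tau,t)$ of Section~\ref{sec-opt1}. This proves \eqref{formula}.

For $p\ne2$, apply $D(\tau)>\max\{\tau^2,\tau^p\}$ at a minimizer in \eqref{defD}. Since $\min_{\tau>1}\tau^\alpha/(\tau-1)=\alpha^\alpha/(\alpha-1)^{\alpha-1}$ for $\alpha>1$, we get $C_p>\max\{4,p^p/(p-1)^{p-1}\}$. The choice $s=1$ in \eqref{formula} gives $C_p\ge2p'$.

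The numerator in \eqref{formula} is at most $2p\max\{1,s^p\}$. With $c=c(s)$, the denominator equals both $f(c-1)$ and $s^pf(-c/s-1)$. We have $c\le1/p'$ and $-c/s\le1/p'$, while $f$ decreases on $(-\infty,0]$ and $f(-1/p)=(p')^{-p}$. Hence the denominator is at least $(p')^{-p}\max\{1,s^p\}$, and $C_p\le2p(p')^p$.

These two bounds give the asymptotics as $p\to1$, and the upper asymptotic bound as $p\to\infty$. For the lower one take $s=p^{2/p}$, which tends to $1$. The numerator is then at least $(2p-1)p^2/s$. Since $|c|\le s/p'$, the denominator is at most $(p')^{-p}p^2+O(p)$. Therefore $C_p\ge(2e+o(1))p$.
\end{proof}

\end{document}
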